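\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Curve shortening and M\"obius planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Sturm knew in 1836 that heat flow never increases the number of zeros of a function. His observation is usually applied to one solution, or to the difference of two. Here it will be applied to all the circles of a geometry at once.

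A flat M\"obius plane is a system of Jordan curves on the sphere which join points and touch each other as round circles do (see Definition \ref{mob}). Gr\"unbaum conjectured, and Goodman, Pollack, Wenger and Zamfirescu proved, that every arrangement of pseudo\emph{lines} lies in a topological projective plane, and that a single plane can hold copies of all of them. To our knowledge both questions have remained open for pseudo\emph{circles} and M\"obius planes. We settle both. Theorem \ref{main} determines exactly which finite sets of curves lie in a flat M\"obius plane; in particular every arrangement of pseudocircles does. Theorem \ref{univ} gives one plane containing a copy of each such set.

The idea is this: if all the circles of a smooth M\"obius plane move by their curvature, those that survive form a M\"obius plane again. Between short runs of the flow we are free to apply diffeomorphisms, and this is enough to steer.

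The mechanism is in Sections \ref{flow} and \ref{moves}, which are the ones to read first.

\section{To M\"obius planes via arrangements}

\subsection{Circle geometries on the sphere}
Let $S$ be the unit sphere. A \emph{curve} is a Jordan curve in $S$, and its \emph{sides} are the two components of its complement. Two curves \emph{touch} if they have exactly one common point. If two curves have exactly two common points, their union consists of four arcs joining these points. We say that the curves \emph{cross} if, in cyclic order, the four arcs belong alternately to one curve and to the other. The four complementary regions are then called \emph{lunes}. Two different lunes are \emph{opposite} if they lie on different sides of both curves, and \emph{adjacent} otherwise.

\begin{definition}\label{mob}
A \emph{flat M\"obius plane} is a set $\M$ of curves, called \emph{circles}, such that:
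\begin{itemize}
\item[(M1)] any three distinct points lie on exactly one circle;
\item[(M2)] for every circle $C$ and all points $p\in C$, $q\notin C$, exactly one circle through $q$ touches $C$ at $p$.
\end{itemize}
\end{definition}

These geometries go back to W\"olk \cite{wolk} and Strambach \cite{stram}, and are treated at length in \cite{ps}. The word `flat' only says that the points form a surface. We need one standard property.

\begin{lemma}\label{cross}
Let a set of curves satisfy {\rm (M1)}. Then two circles with two common points $p,q$ cross. Any third circle through $p$ and $q$ has its two arcs in opposite lunes of the first two.
\end{lemma}

\begin{proof}
Suppose that $C\cap D=\{p,q\}$ and that $C,D$ do not cross. Among the four complementary regions, one is a side of $C$ and one is a side of $D$. Call the other two $X$ and $Y$. Take $x\in X$, $y\in Y$, and consider the arc from $x$ to $y$, avoiding $p$, on the circle through $p,x,y$. If it avoided $q$ too, it would have to pass through one of the first two regions. It would then meet $C$ or $D$ twice outside $p$, against (M1). So all of $Y$ lies on the circle through $p,q,x$, which is absurd since $Y$ is open.

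A third circle through $p,q$ therefore crosses both $C$ and $D$, so its arcs lie on different sides of each.
\end{proof}

\subsection{Finite sets of circles}

\begin{definition}\label{arr}
An \emph{arrangement} is a finite set of curves such that:
\begin{itemize}
\item[(A1)] any two of them are disjoint, touch, or cross;
\item[(A2)] if a curve touches two others at the same point $p$, then these two touch each other at $p$, and one of the three has the other two, with $p$ removed, on different sides.
\end{itemize}
It is \emph{simple} if no two curves touch and no three have a common point. Two arrangements are \emph{isomorphic} if a homeomorphism of $S$ takes one to the other.
\end{definition}

When no two curves touch, (A2) is empty and we have the usual notion of an \emph{arrangement of pseudocircles} \cite{fs}. Points on two or more curves are \emph{vertices}. They cut the curves into \emph{edges}, and the components of the complement of all the curves are \emph{faces}.

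\begin{proposition}\label{nec}
Every finite set of circles of a flat M\"obius plane is an arrangement.
\end{proposition}

\begin{proof}
Condition (A1) follows from (M1) and Lemma \ref{cross}. By the uniqueness in (M2), two circles touching a third at $p$ have no common point other than $p$. Now let $C_1,C_2,C_3$ touch each other at $p$, and take a circle $D$ through $p$ and further points of $C_1$ and $C_2$. It does not touch $C_1$, so it does not touch $C_3$, and hence it crosses all three. The line $D\setminus\{p\}$ meets each $C_i$ once. The circle met in the middle point separates the other two.
\end{proof}

\begin{example}
Three petals of a flower, meeting only at its centre, satisfy (A1) but not (A2). They lie in no flat M\"obius plane.
\end{example}

\subsection{The extension problem}
Is the converse of Proposition \ref{nec} true?

For lines the question was raised by Gr\"unbaum \cite{gru} and answered in \cite{gpwz1,gpwz2}. For circles, the classical plane is far from sufficient. Edelsbrunner and Ramos \cite{er}, and Linhart and Ortner \cite{lo}, found simple arrangements of six and of five pseudocircles that are not isomorphic to arrangements of round circles. Kang and M\"uller \cite{km} showed that five is the least possible number, and many more examples are in \cite{fs}.

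The closest positive result is that of Snoeyink and Hershberger \cite{sh}: one can always add to an arrangement of pseudocircles a new curve through three given points not already on a common curve. Repeating this gives countably many curves, but no control over their limits. We go the other way. We start from a complete plane and deform it until it contains the given curves.

\subsection{Smooth arrangements}
Smooth means $C^\infty$. An arrangement is \emph{smooth} if its curves are smoothly embedded, crossing curves are transversal, and touching curves have different curvature vectors at their common point.

\begin{lemma}\label{smooth}
\ \begin{itemize}
\item[(a)] Every arrangement is isomorphic to a smooth one.
\item[(b)] Two isomorphic smooth \emph{simple} arrangements are related by a diffeomorphism of $S$.
\item[(c)] Let $\A$ be smooth. A sufficiently $C^2$-small perturbation of $\A$, in which every curve keeps its vertices and its tangents at them, is a smooth arrangement isomorphic to $\A$. If $\A$ is simple, the conditions at the vertices can be dropped.
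\end{itemize}
\end{lemma}

\begin{proof}
(a) By the Schoenflies theorem we may take the curves to be polygonal. On a small circle around a vertex $p$, each curve through $p$ marks the two ends of a chord. By (A2) these chords fall into classes of mutually touching curves. The chords of one class are disjoint and linearly ordered by separation, while chords of different classes intersect. So the ends of each class form two blocks of consecutive points, and the classes are arranged like distinct diameters. The same cyclic order is produced by short arcs of parabolas $y=mx+kx^2$, with one slope $m$ for each class and different $k$ within a class. Insert these arcs at every vertex and smooth the edges.

(b) Near each vertex choose coordinates in which the two curves are the axes. The given homeomorphism can be changed, without changing the images of the curves, so as to be linear near the vertices and a diffeomorphism near the edges. It can then be smoothed in the faces \cite{munk}.

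(c) Away from the vertices the curves remain disjoint. Near a crossing the difference of two curves has one simple zero, and near a touching point one zero of order exactly two. Linear interpolation between the old and the new curves is therefore an isotopy of embedded graphs, and it extends to $S$.
\end{proof}

\section{Circle systems}

\subsection{The round model}
A round circle is the intersection of $S$ with a plane at distance $h<1$ from the origin. These planes form a 3-manifold, and a circle can leave all compact subsets of it only by shrinking.

Let every circle move with velocity equal to its geodesic curvature vector. It stays round, and its plane moves parallel to itself according to $h(t)=e^th(0)$. The circles with $h(0)\geq e^{-t}$ have disappeared by time $t$. The others fill the same 3-manifold as before. We shall see that this behaviour has nothing to do with roundness.

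\subsection{Abstract circle systems}
We give the set of smooth curves the $C^\infty$ topology, in which the curves near $C$ are the normal graphs of small functions on $C$.

\begin{definition}\label{sys}
A \emph{circle system} is a continuous family $(C_a)_{a\in P}$ of smooth curves, parametrized by a nonempty topological 3-manifold $P$ without boundary, such that:
\begin{itemize}
\item[(S1)] for $a\neq b$, the set $C_a\cap C_b$ has at most one point, or consists of two points at which the curves are transversal;
\item[(S2)] for each $\eps>0$ the set $\{a\in P:\diam C_a\geq\eps\}$ is compact.
\end{itemize}
\end{definition}

The round circles form a circle system, and diffeomorphisms of $S$ take circle systems to circle systems. The definition does not ask for any circle through given points to exist. This comes for free. Let $T$ be the space of ordered triples of distinct points of $S$.

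\begin{proposition}\label{plane}
The curves of a circle system form a flat M\"obius plane. The parameter $a$ of the circle through a triple $\tau\in T$ depends continuously on $\tau$.
\end{proposition}

\begin{proof}
The set
$$Z=\{(a,\tau)\in P\times T:\ \tau\subset C_a\}$$
is a 6-manifold, closed in $P\times T$. Its projection to the connected 6-manifold $T$ is injective by (S1) and proper by (S2). By invariance of domain it is also open. Hence it is a homeomorphism, which gives (M1) and the continuity.

Let $C$ be a circle, $p\in C$ and $q\notin C$. Take points $p_j\neq p$ on $C$ tending to $p$. By (S2), a subsequence of the circles through $p,p_j,q$ converges smoothly to a circle $D$. It contains $q$ and is tangent to $C$ at $p$, so it touches $C$ by (S1). Any circle $D'$ through $q$ which touches $C$ at $p$ is tangent to $C$ there, since a transversal intersection would force a second one. So $D$ and $D'$ are tangent at $p$ and meet at $q$, and (S1) gives $D=D'$.
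\end{proof}

\subsection{Curve shortening of circle systems}\label{flow}
Write $C(t)$ for the evolution of a smooth curve $C$ by curve shortening on $S$, that is, with normal velocity equal to the geodesic curvature vector. We use the following known facts.
\begin{itemize}
\item[(F1)] There is a unique maximal solution $C(t)$, $0\leq t<\omega(C)\leq\infty$, and it consists of smooth embedded curves. The set of pairs $(C,t)$ with $0\le t<\omega(C)$ is open, and $C(t)$ depends continuously on $(C,t)$ \cite{gh,ang1,gray}.
\item[(F2)] If $\omega(C)<\infty$, then $C(t)$ converges to a point as $t\to\omega(C)$. This is Grayson's theorem \cite{gray}.
\item[(F3)] If $C$ and $D$ have at most one common point, then $C(t)$ and $D(t)$ are disjoint for $t>0$. This is the strong maximum principle.
\item[(F4)] If $C\neq D$ and $t>0$, then $C(t)\cap D(t)$ is finite. If it has $m$ points, $k$ of which are tangencies, then $C(s)\cap D(s)$ has at least $m+k$ points for $0<s<t$. This is Angenent's form of Sturm's theorem \cite{ang0,ang2}.
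\end{itemize}

\begin{theorem}\label{evolve}
Let $(C_a)_{a\in P}$ be a circle system, let $t>0$, and suppose that $P(t)=\{a\in P:\omega(C_a)>t\}$ is not empty. Then $(C_a(t))_{a\in P(t)}$ is a circle system.
\end{theorem}

\begin{proof}
By (F1), $P(t)$ is open in $P$ and the new family is continuous.

If $C_a$ and $C_b$ have at most one common point, they become disjoint by (F3). If they meet transversally in two points, they still do so at small times $s>0$, and (F4) gives $m+k\leq2$ at time $t$. This proves (S1).

For (S2) we may assume $\eps<1$. The boundary of a small round cap shrinks into the cap. By (F3), a curve which lies in the open cap at some time stays there as long as it exists. Consequently
\begin{equation}\label{small}
\diam C(s)<\eps/2\quad\Longrightarrow\quad\diam C(t)<\eps
\qquad\text{for }0\le s\leq t<\omega(C).
\end{equation}
Let $K=\{a\in P(t):\diam C_a(t)\geq\eps\}$. By \eqref{small} with $s=0$, $K$ lies in a compact subset of $P$. Let $a_j\in K$ converge to $a\in P$. If $\omega(C_a)\leq t$, then (F2) gives $s<\omega(C_a)$ with $\diam C_a(s)<\eps/2$. By (F1) the same inequality holds for $C_{a_j}(s)$ with $j$ large, against \eqref{small}. So $a\in P(t)$, and $a\in K$ by continuity. Thus $K$ is compact.
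\end{proof}

\begin{remark}
Sabourau \cite{sab} applied curve shortening simultaneously to all geodesics of a Zoll Finsler projective plane, in order to deform it to the standard one. We shall use the flow to move \emph{away} from the standard geometry.
\end{remark}

We call a finite set $\A$ of smooth curves \emph{extendable} if it is contained in a circle system, and we write $\A(t)$ for the set of the evolved curves. By Theorem \ref{evolve}, \emph{if $\A$ is extendable and $\A(t)$ is defined, then $\A(t)$ is extendable}.

\section{Simple arrangements}
By Lemma \ref{smooth}(b), extendability of a smooth simple arrangement depends only on its isomorphism class. In this section we therefore do not distinguish between isomorphic simple arrangements.

\subsection{Flips and collapses}\label{moves}
A face which is a disc bounded by three edges is a \emph{triangle}; one bounded by two edges is a \emph{digon}. There are three elementary moves.
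\begin{itemize}
\item A \emph{flip} pushes one side of a triangle across the opposite vertex. Its inverse is again a flip.
\item A \emph{collapse} pulls apart the two sides of a digon, making their curves disjoint.
\item A \emph{creation} is the inverse of a collapse. It is possible whenever two disjoint curves appear on the boundary of the same face.
\end{itemize}
It is well known that shortening a system of curves generically produces flips and collapses, and no creations; see e.g.\ \cite{hs}. What matters to us is that we can choose which move happens.

\begin{proposition}\label{move}
If a simple arrangement $\A$ is extendable, and $\B$ is obtained from it by a flip or a collapse, then $\B$ is extendable.
\end{proposition}

\begin{proof}
Contracting the triangle or the digon to a point $p$, we obtain a smooth arrangement $\A_0$ which is simple except at $p$. We claim that $\A_0$ can be drawn so that $\A_0(t)$ is isomorphic to $\B$ for all small $t>0$.

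In the case of a digon, two curves touch at $p$. By (F3) they separate at once, and the claim follows.

In the case of a triangle, three curves $C_1,C_2,C_3$ cross at $p$. A small perturbation of $\A_0$ without a triple point is isomorphic to $\A$ or to $\B$, according to the side of $C_3$ on which the nearby crossing of $C_1$ and $C_2$ lies. Draw $C_1$ and $C_2$ with zero curvature at $p$, and $C_3$ with nonzero curvature. Under the flow, the crossing of $C_1$ and $C_2$ has initial velocity zero, while $C_3$ has nonzero normal velocity. We may bend $C_3$ towards either of its sides, and one of the two choices yields $\B$.

Fix a small $t>0$. By (F1) and Lemma \ref{smooth}(c), $\A'(t)$ is isomorphic to $\B$ for every $\A'$ close enough to $\A_0$. Reopening a tiny triangle or digon at $p$, we can choose such an $\A'$ smooth and isomorphic to $\A$. Then $\A'$ is extendable, and so is $\A'(t)$.
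\end{proof}

\subsection{Twins}
The moves do not change the number of curves. To add a curve we take it from the ambient plane.

\begin{definition}
Two crossing curves $C,C'$ of a simple arrangement are \emph{twins} if they have two opposite lunes, in each of which the remaining curves form only pairwise disjoint arcs joining $C$ to $C'$.
\end{definition}

\begin{lemma}\label{twin}
If $C,C'$ are twins in $\A$ and $\A\setminus\{C'\}$ is extendable, then $\A$ is extendable.
\end{lemma}

\begin{proof}
Let $C\cap C'=\{p,q\}$. The two lunes are ladders, lying along the two arcs of $C$ and on different sides of $C$. So $\A$ is determined up to isomorphism by $\A\setminus\{C'\}$, the points $p,q$, and the side of $C$ on which one of the lunes lies.

Take a circle system containing $\A\setminus\{C'\}$, and a third point $r\in C$. Let $C''$ be its circle through $p,q$ and a point $r'\notin C$ near $r$. By Proposition \ref{plane}, $C''$ is smoothly close to $C$, and it crosses $C$ exactly at $p$ and $q$. So $C''$ is a twin of $C$. With $r'$ on the appropriate side, $(\A\setminus\{C'\})\cup\{C''\}$ is isomorphic to $\A$.
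\end{proof}

We now show that twins can always be produced by running the moves of Proposition \ref{move} backwards. The strategy of sweeping until a digon appears, and then emptying the opposite lune, is adapted from Alves Radtke et al.\ \cite{flip}, who treat arrangements in which all pairs of curves cross. It rests on the sweeping lemma of Snoeyink and Hershberger \cite[Lemma 3.2]{sh}. That lemma says that any curve can be swept across either of its sides by flips, collapses and creations. We need only the existence of the first step.

\begin{lemma}[\cite{sh}]\label{sweep}
Let $C$ be a curve of a simple arrangement, and $E$ a side of $C$ which meets another curve. Then some face in $E$ with an edge on $C$ is a triangle, or a digon, or has on its boundary a curve disjoint from $C$.
\end{lemma}

The next lemma is also contained in \cite{sh,flip}. We give a short proof of the form that we use.

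\begin{lemma}\label{lens}
Let $L$ be a closed disc whose boundary is the union of two arcs $a$ and $b$. Let $\T$ be a finite set of simple arcs in $L$ joining $b$ to $a$, with distinct ends. Suppose that any two meet at most twice, crossing wherever they meet, and that no three have a common point. If some two of them meet, then one of the regions into which $\T$ cuts $L$ is a triangle with one side on $b$ and two sides on arcs of $\T$.
\end{lemma}

\begin{proof}
Cutting along the arcs without crossings and keeping one piece, we may assume that every arc has a crossing. Direct the arcs from $b$ to $a$, and order them by their initial points. Let $v(k)$ be the first crossing on the arc $k$, and $k^*$ the other arc through it. Let $\Delta(k)$ be the closed region bounded by a piece of $b$ and the parts of $k$ and $k^*$ preceding $v(k)$. No arc crosses the side of $\Delta(k)$ on $k$. Hence $k^*$ cannot continue into $\Delta(k)$ after $v(k)$, as it could never get out. So both $k$ and $k^*$ leave $\Delta(k)$ at $v(k)$.

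The first arc has $k^*>k$ and the last has $k^*<k$. So there are consecutive arcs $k<m$ with
$$l:=k^*\geq m,\qquad j:=m^*\leq k.$$
If $v(k)=v(m)$, then $\Delta(k)$ is the required triangle. Suppose that $v(k)\neq v(m)$.

The arc $m$ either is $l$ or starts in $\Delta(k)$. In both cases $v(m)$ lies in the interior of $\Delta(k)$ or on its side on $l$. So $j$ meets the interior of $\Delta(k)$. It can enter and leave only through the side on $l$, which it therefore crosses at two points other than $v(k)$. In particular $j\neq k$. Symmetrically $l\neq m$, and $l$ crosses the side of $\Delta(m)$ on $j$ twice. Thus $j$ meets $l$ twice before $v(m)$. But now $v(m)\notin l$, so $v(m)$ is interior to $\Delta(k)$, and $j$ must meet $l$ a third time after $v(m)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{comb}
Every simple arrangement with at least two curves can be transformed by flips and creations into one that has a pair of twins.
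\end{proposition}

\begin{proof}
Among the arrangements obtainable by flips and creations, choose one with the greatest number of vertices. From now on we make only flips. By maximality, at every stage
\begin{equation}\label{max}
\text{no face has two disjoint curves on its boundary.}
\end{equation}
In particular every curve crosses another one.

Among all sides of all curves choose one which is minimal under inclusion. Call it $D$, its boundary $C$, and the other side $E$. Then $D$ contains no whole curve, and flips preserve this property.

We apply Lemma \ref{sweep} to $E$. The last alternative is excluded by \eqref{max}. Flipping a triangle in $E$ with an edge on $C$ lowers the number of vertices in $E$. So after finitely many flips there is a digon $F\subset E$, bounded by $C$ and another curve $C'$.

The digon $F$ is a lune of $C$ and $C'$. Let $L\subset D$ be the opposite lune, with boundary arcs $a\subset C$ and $b\subset C'$. Since $F$ is a face, all other crossings on $C$ lie on $a$, and all other crossings on $C'$ lie on $b$. A third curve which crosses $C'$ must also cross $C$, since otherwise it would lie in $D$. Such a curve meets $L$ in two arcs joining $b$ to $a$. Let $\T$ be the set of all these arcs.

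Let $\Delta$ be a region cut out of $L$ by $\T$ which has a side on $b$. We claim that $\Delta$ is a face of the whole arrangement. Indeed, the curves not yet accounted for are disjoint from $C'$. By \eqref{max}, none of them appears on the boundary of the face in $\Delta$ along $b$. So this face is all of $\Delta$.

As long as two arcs of $\T$ cross, Lemma \ref{lens} and the claim give a triangle on $b$. Flipping it lowers the number of crossings of $\T$ and leaves $F$ a digon. In the end the arcs of $\T$ are disjoint. Every region that they cut out of $L$ then has a side on $b$, so by the claim no other curve meets $L$. The lunes $F$ and $L$ show that $C$ and $C'$ are twins.
\end{proof}

\subsection{The extension theorem for simple arrangements}

\begin{theorem}\label{simple}
Every smooth simple arrangement is contained in a circle system.
\end{theorem}

\begin{proof}
We use induction on the number of curves. A single smooth curve is taken to the equator by a diffeomorphism. If $\A$ has at least two curves, Proposition \ref{comb} gives an arrangement $\A^*$ with twins $C,C'$, from which $\A$ is obtained by flips and collapses. By induction $\A^*\setminus\{C'\}$ is extendable. So is $\A^*$, by Lemma \ref{twin}, and so is $\A$, by Proposition \ref{move}.
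\end{proof}

\begin{example}
The arrangements of \cite{er,lo}, which cannot be drawn with round circles, lie in M\"obius planes with smooth circles. The proof builds these planes from the round one by finitely many diffeomorphisms and short runs of the flow.
\end{example}

\section{Multiple points and touchings}

Arrangements which are not simple are destroyed by small perturbations, so they have to be hit exactly. We shall find a simple arrangement which flows into the prescribed incidences at a prescribed time.

\begin{theorem}\label{main}
For a finite set $\A$ of Jordan curves on the sphere the following are equivalent:
\begin{itemize}
\item[(i)] $\A$ is contained in a flat M\"obius plane;
\item[(ii)] $\A$ satisfies {\rm (A1)} and {\rm (A2)};
\item[(iii)] some homeomorphism of $S$ takes $\A$ into a circle system.
\end{itemize}
In particular, every arrangement of pseudocircles is contained in a flat M\"obius plane.
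\end{theorem}

\begin{proof}
Propositions \ref{plane} and \ref{nec} give (iii)$\Rightarrow$(i)$\Rightarrow$(ii). Assume (ii). By Lemma \ref{smooth}(a) we may take $\A=\{C_i\}$ to be smooth.

{\bf Normalization.} For each vertex $p$ and each class of curves tangent at $p$, take longitude $x$ and latitude $y$ centred at $p$, with the common tangent great circle as equator. A curve $C_i$ of the class is a graph
$$y=\tfrac12\kappa_ix^2+\tfrac16\lambda_ix^3+O(x^4),$$
and the numbers $\kappa_i$ within a class are distinct. Let $\ell_i$ be the line $y=-\kappa_i$ in the tangent plane at $p$. By Lemma \ref{smooth}(c) we may perturb the coefficients so that, at each vertex:
\begin{itemize}
\item[(G1)] for three curves of one class, the points $(\kappa_i,\lambda_i)\in\bbR^2$ are not collinear;
\item[(G2)] for three curves of three different classes, the lines $\ell_i$ have no common point.
\end{itemize}

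{\bf Aiming.} For each curve and each vertex on it, add $\varphi(x)(\alpha+\beta x)$ to the graph, where $\varphi$ is a fixed cut-off function with small support, equal to $1$ near $x=0$. Let $u\in\bbR^N$ be the list of all the pairs $(\alpha,\beta)$, and $\A^u$ the resulting set of curves. Let $J(u,t)\in\bbR^N$ be the list of the values and slopes at $x=0$ of the corresponding graphs in $\A^u(t)$.

By (F1), $J$ is defined and continuous for $|u|\leq\delta$ and $0\leq t\leq\delta$, if $\delta$ is small. Moreover $J(u,0)=u$. Hence $u-J(u,t)\to0$ uniformly as $t\to0$. For small $t$, Brouwer's theorem gives a fixed point $u_t$ of the map $u\mapsto u-J(u,t)$ of the ball $|u|\le\delta$. Thus
$$J(u_t,t)=0,\qquad u_t\to0\quad\text{as }t\to0.$$
Put $\B=\A^{u_t}$. The curves of $\B(t)$ pass through the vertices of $\A$ with the original tangents, and they tend smoothly to those of $\A$. By Lemma \ref{smooth}(c), $\B(t)$ is isomorphic to $\A$ for small $t$. In view of Theorems \ref{simple} and \ref{evolve}, it remains to show that $\B$ is a smooth simple arrangement.

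{\bf The initial curves.} In our coordinates a graph $y=f(x,s)$ evolves by
\begin{equation}\label{graph}
f_s=\frac{f_{xx}+\sin f\cos f+2f_x^2\tan f}{\cos^2f+f_x^2}.
\end{equation}
Let $f$ describe the $i$-th curve of $\B(s)$ near $p$, for $0\leq s\leq t$. Its derivatives are bounded uniformly in $t$, by (F1) and \eqref{graph}. Since $J=0$, we have
$$f(x,t)=\tfrac12\kappa_i'x^2+\tfrac16\lambda_i'x^3+O(x^4),$$
where $(\kappa_i',\lambda_i')\to(\kappa_i,\lambda_i)$ as $t\to0$. Equation \eqref{graph} then gives $f_s(x,t)=\kappa_i'+\lambda_i'x+O(x^2)$. Expanding backwards in time, we find that $g_i(x)=f(x,0)$ satisfies
\begin{equation}\label{init}
g_i=\kappa_i'X+\lambda_i'Y+O(x^4+t^2),\qquad X=\tfrac12x^2-t,\quad Y=\tfrac16x^3-tx.
\end{equation}

Curves which are disjoint in $\A$ are disjoint in $\B$, and curves which cross in $\A$ cross transversally in $\B$. Let $C_i$ and $C_j$ touch at $p$, say with $\kappa_i>\kappa_j$. Then $g_i-g_j$ has positive second derivative on a fixed interval about $0$. By \eqref{init} it is negative for $|x|\leq\sqrt t$ and positive at $x=\pm2\sqrt t$. So these two curves meet in $\B$ in exactly two points, transversally, and at both of them
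\begin{equation}\label{where}
\sqrt t\leq|x|\leq2\sqrt t.
\end{equation}

A triple point of $\B$ could only lie near a vertex $p$ of $\A$, on three curves which pass through $p$ in $\A$. By \eqref{init}, after magnification at $p$ by the factor $1/t$, the $i$-th curve of $\B$ tends to $\ell_i$. Hence curves of different classes cross within distance $O(t)$ of $p$. There are three cases.
\begin{itemize}
\item Three different classes are excluded by (G2).
\item Exactly two classes are excluded by \eqref{where}, since $t=o(\sqrt t)$.
\item If all three curves are in one class, subtract their equations \eqref{init}. By (G1) and \eqref{where} we get $X=O(t^2)$ and $Y=O(t^2)$. But $Y=\tfrac13x(X-2t)$, which by \eqref{where} is then of exact order $t^{3/2}$.
\end{itemize}
So $\B$ has no triple point, and the theorem is proved.
\end{proof}

\begin{remark}
Suppose that all the curves pass through one point $p$. Removing $p$ turns them into pseudolines in $\bbR^2$, and touching at $p$ into parallelism. The circles of a M\"obius plane through $p$ become the lines of an affine plane on $\bbR^2$. So Theorem \ref{main} contains the affine form of the extension theorem of \cite{gpwz2}, which our proof has not used.
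\end{remark}

\section{A universal plane}

We now apply Theorem \ref{main} infinitely often and pass to a limit. Call a flat M\"obius plane \emph{tame} if it is the image of a circle system under a homeomorphism of $S$. By Theorem \ref{main} every arrangement lies in a tame plane.

For a plane $\M$ and a triple $\tau\in T$, let $\mu_\M(\tau)$ be the circle through $\tau$. Compact subsets of $S$ will be compared in the Hausdorff metric $d_H$. If $\M$ is tame, then $\mu_\M$ is continuous by Proposition \ref{plane}. Let $T_\eps\subset T$ be the compact set of triples whose mutual distances are at least $\eps$.

\subsection{Finitely many circles almost determine a plane}
A set $\G$ of curves is \emph{fine} if every point has arbitrarily small neighbourhoods which are sides of curves of $\G$.

\begin{lemma}\label{limit}
Let $\G$ be fine, and let curves $\Gamma_j$ converge to a compact set $\Gamma$ with more than one point. Suppose that for each $E\in\G$ and all large $j$, the curve $\Gamma_j$ either equals $E$ or meets it in at most two points. Then $\Gamma$ is a Jordan curve.
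\end{lemma}

\begin{proof}
The set $\Gamma$ is a continuum. Take distinct $x,y\in\Gamma$, and points $x_j,y_j\in\Gamma_j$ tending to them. Along a subsequence, the two arcs of $\Gamma_j$ from $x_j$ to $y_j$ converge to continua $\Gamma'$ and $\Gamma''$, which contain $x,y$ and cover $\Gamma$. Suppose that they share a third point $z$. Choose $E\in\G$ separating $z$ from $x$ and $y$. For large $j$ both arcs go from one side of $E$ to the other and back, so $\Gamma_j\neq E$ meets $E$ four times. This is excluded.

Hence $\Gamma'\cap\Gamma''=\{x,y\}$, and $\Gamma\setminus\{x,y\}$ is disconnected. By a theorem of R.~L.~Moore, a nondegenerate metric continuum which is disconnected by every pair of its points is a Jordan curve \cite[Ch.~IX]{nad}.
\end{proof}

\begin{proposition}\label{pin}
A tame plane $\M$ is fine. For every $\eps>0$ it has a finite subset $\F$ such that
$$d_H\big(\mu_{\M'}(\tau),\mu_\M(\tau)\big)\leq\eps$$
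for all $\tau\in T_\eps$ and every flat M\"obius plane $\M'\supset\F$.
\end{proposition}

\begin{proof}
Both assertions are invariant under homeomorphisms, so we may assume that $\M$ is a circle system. We begin with two ways of separating points.

Fix a point $z$ and a tangent line there. The circles with this tangent at $z$ touch each other and cover $S$. Their closed sides in a fixed normal direction are nested. The intersection of these discs is $\{z\}$: a point $x\neq z$ lies on the boundary of one of them, and a circle of the family through an interior point of that disc bounds a disc which omits $x$. So any neighbourhood $U$ of $z$ contains one of the discs. Keep two other points of its boundary, and move $z$ slightly out of the disc. The circle through the new triple bounds a neighbourhood of $z$ in $U$. Thus $\M$ is fine.

Next let $p,q,r$ be distinct points on a circle $C$, and let $x\notin C$. Choose two points of $C$ which separate $q$ from $p$ and $r$ on $C$. Join them to a point near $q$ on the side of $C$ not containing $x$. The resulting circle $E$ is close to $C$ and crosses it at the two chosen points. Therefore
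\begin{equation}\label{sep}
E\ \text{ has $q,x$ on one side and $p,r$ on the other.}
\end{equation}

Both separation properties survive small changes of the circle. So we can find all the circles needed for them in a countable set $\G=\{E_1,E_2,\dots\}\subset\M$, dense in the parameter manifold.

Suppose that the second assertion fails. Then there are planes $\M_j\supset\{E_1,\dots,E_j\}$ and triples $\tau_j\in T_\eps$ such that $\Gamma_j=\mu_{\M_j}(\tau_j)$ is at distance more than $\eps$ from $\mu_\M(\tau_j)$. Passing to a subsequence, we have $\tau_j\to\tau$ and $\Gamma_j\to\Gamma$. By Lemma \ref{limit}, $\Gamma$ is a Jordan curve.

Put $C=\mu_\M(\tau)$, and suppose that $x\in\Gamma\setminus C$. Take $x_j\in\Gamma_j$ tending to $x$. After passing to a subsequence and naming the points of $\tau_j$ suitably, the cyclic order on $\Gamma_j$ is $p_j,q_j,r_j,x_j$. A circle $E\in\G$ as in \eqref{sep} then meets $\Gamma_j\ne E$ four times for large $j$, although both belong to $\M_j$. Hence $\Gamma\subset C$, and so $\Gamma=C$. Since also $\mu_\M(\tau_j)\to C$, we have a contradiction.
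\end{proof}

\subsection{The touching axiom}
Axiom (M2) need not pass to limits, so we replace it by a sequence of open conditions. Let $\mu$ be a map from $T$ to compact subsets of $S$, and $m$ a positive integer. Consider the property:
\begin{itemize}
\item[($\mathrm{P}_m$)] for every $\tau\in T_{1/m}$ with first point $p$, every $q$ with $\dist(q,\mu(\tau))\geq1/m$, and every $x\in S$, there is $c\in\mu(\tau)\setminus\{p\}$ with $\dist(x,\mu(p,q,c))<1/m$.
\end{itemize}
Here and below we consider only maps with $\tau\subset\mu(\tau)$.

\begin{lemma}\label{touch}
\ \begin{itemize}
\item[(a)] If $\M$ is tame, then for each $m$ there is $\eps>0$ such that every $\mu$ within $\eps$ of $\mu_\M$ on $T_\eps$ has property $(\mathrm{P}_m)$.
\item[(b)] Let $\M$ be a set of curves satisfying {\rm (M1)}. If $\mu_\M$ is continuous and has property $(\mathrm{P}_m)$ for all $m$, then $\M$ satisfies {\rm (M2)}.
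\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise there are maps $\mu_j$, converging to $\mu_\M$ uniformly on compact sets, which violate $(\mathrm{P}_m)$ at data $(\tau_j,q_j,x_j)$. We may assume that these tend to $(\tau,q,x)$, and then $q\notin C=\mu_\M(\tau)$. By (M2), the circles through $p$, $q$ and a point of $C\setminus\{p\}$ cover the complement of a single circle. So one of them, $\mu_\M(p,q,c)$, passes within less than $1/m$ of $x$. Choosing $c_j\in\mu_j(\tau_j)$ with $c_j\to c$, we get the same inequality for $\mu_j$ when $j$ is large. This is a contradiction.

(b) Let $C\in\M$, $p\in C$ and $q\notin C$. Take $c_j\in C\setminus\{p\}$ tending to $p$. A subsequence of the circles $D_j=\mu_\M(p,q,c_j)$ converges to a continuum $D$ containing $p$ and $q$. It has a third point, which is a limit of points of the $D_j$, so $D\in\M$ by continuity.

Suppose that $D$ meets the line $C\setminus\{p\}$ at a point $c$. Choose $c',c''$ on this line, one on each side of $c$, and let $D',D''$ be the circles joining them to $p$ and $q$. By Lemma \ref{cross}, the interval between $c'$ and $c''$ lies in one lune $\Lambda$ of $D'$ and $D''$, and the two outer intervals lie in lunes adjacent to $\Lambda$. For large $j$ the circle $D_j$ meets $\Lambda$, and at $c_j$ it meets an adjacent lune. This contradicts Lemma \ref{cross}. So $D$ touches $C$.

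Suppose that two circles through $q$ touch $C$ at $p$. Then $C\setminus\{p\}$ lies in one of their lunes. By Lemma \ref{cross}, all the circles $\mu_\M(p,q,c)$ with $c\in C\setminus\{p\}$ avoid the two adjacent lunes. Taking $x$ in one of these contradicts $(\mathrm{P}_m)$ for large $m$.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{univ}
There is a flat M\"obius plane which contains an isomorphic copy of every arrangement. It can be chosen to contain any one arrangement given in advance.
\end{theorem}

\begin{proof}
An arrangement is determined up to isomorphism by finitely many combinatorial data. So we can list representatives $\A_1,\A_2,\dots$ of all the isomorphism classes. Let $\F_0$ be the given arrangement. We construct tame planes $\M_k$, numbers $\eps_k$ and arrangements $\F_0\subset\F_1\subset\cdots$ as follows.

Given $\F_{k-1}$, Theorem \ref{main} provides a tame plane $\M_k\supset\F_{k-1}$. Write $\mu_k=\mu_{\M_k}$, and choose $\eps_k\leq1/k$ as in Lemma \ref{touch}(a) for $\M_k$ and $m=k$. Then take a finite subset of $\M_k$ which contains:
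\begin{itemize}
\item the arrangement $\F_{k-1}$;
\item the set given by Proposition \ref{pin} for $\M_k$ and $\eps_k$;
\item circles having sides of diameter less than $1/k$ which together cover $S$.
\end{itemize}
By Proposition \ref{nec} this subset is an arrangement. Place a copy of $\A_k$ inside one of its faces, and call the resulting arrangement $\F_k$.

For $j>k$ we have $\M_j\supset\F_k$, so $\mu_j$ is within $\eps_k$ of $\mu_k$ on $T_{\eps_k}$. Hence the maps $\mu_j$ converge, uniformly on compact subsets of $T$, to a continuous map $\mu$. This limit is within $\eps_k$ of $\mu_k$ on $T_{\eps_k}$, so it has property $(\mathrm{P}_k)$ for every $k$.

The set $\G=\bigcup_k\F_k$ is fine, and each of its curves belongs to all but finitely many $\M_j$. By Lemma \ref{limit}, every $\mu(\tau)$ is a Jordan curve through $\tau$. Let $\M$ be the set of these curves. It contains $\G$, since $\mu_j(\tau)=E$ for large $j$ whenever $\tau\subset E\in\G$.

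If $\tau'$ is any triple on $\mu(\tau)$, choose triples $\tau_j'$ on $\mu_j(\tau)$ tending to $\tau'$. Then $\mu_j(\tau_j')=\mu_j(\tau)$, and in the limit $\mu(\tau')=\mu(\tau)$. So $\M$ satisfies (M1), with $\mu_\M=\mu$. By Lemma \ref{touch}(b) it also satisfies (M2).
\end{proof}

\begin{remark}
The planes of Theorem \ref{main} have smooth circles in suitable coordinates, but the limit in Theorem \ref{univ} is only topological. We do not know whether a circle system can be universal. It would also be interesting to have the analogues of both theorems for flat Laguerre and Minkowski planes \cite{ps}.
\end{remark}

\end{document}
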